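# Higgs masses at three loops and beyond in general theories with CP violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the calculation of scalar mass matrices in general renormalisable theories with complex parameters from two loops to three. We work in the gaugeless limit and in the infrared-safe version of the zero-momentum approximation. The obstacle is the Goldstone boson catastrophe, which makes the Hessian of the effective potential diverge. We show that, to all orders, the inverse Hessian is linear in a single infrared logarithm, and we derive an exact rule that converts it into the mass matrix at small momentum. At $L$ loops the rule needs the $L$-loop potential, but the Goldstone wave function only to $L-2$ loops. The three-loop mass matrix therefore follows in closed form from the known three-loop potential and one-loop integrals. In the complex NMSSM, and in similar doublet–singlet models, the rule is a substitution for the logarithm that involves the $\rho$ parameter. The MSSM is treated separately.

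## 1 Introduction

The Higgs mass is measured far more precisely than it can be predicted in supersymmetric models, and much work has gone into reducing the difference [1]. In the MSSM the three-loop $O(\alpha_t\alpha_s^2)$ corrections are available for real parameters [2], while phases have been included at this order by interpolation [3]. Diagrammatic calculations in the complex NMSSM have reached two loops [4]. In the Standard Model the leading three-loop terms are known [5].

For a general model the frontier is two loops. Goodsell and Staub [6], extending Ref. [7], obtained all neutral scalar masses with CP violation in the gaugeless limit at zero momentum. They avoided the Goldstone boson catastrophe by working in a false minimum. Braathen and Goodsell [8] removed the need for this with a *generalised effective potential approximation*, which keeps the constant and logarithmic terms of the self-energy as the squared momentum $s$ tends to zero. Goodsell and Paßehr [9] later gave the general two-loop self-energies.

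Martin has computed the effective potential at three loops, both for general theories [10] and for softly broken supersymmetry [11]. Its second derivatives do not give masses, however, because they are infrared divergent. Resummation [12] cures the potential and its first derivative, as Espinosa and Konstandin proved to all orders in the Standard Model [13], but the second derivative remains singular. Martin's recent anti-resummation [14] simplifies the tadpole conditions and the self-energy diagrams, which must still be computed. To our knowledge there is no infrared-safe three-loop mass matrix for a general theory.

Here we obtain it, together with its extension to any loop order, without computing a self-energy diagram beyond one loop. The mechanism is a familiar one. Pairs of Goldstone bosons make the longitudinal susceptibility of a magnet diverge [15], and they give the logarithm in the scalar correlator of chiral perturbation theory [16]. We combine this with the separation of hard and soft momenta used in Refs. [12–14] and the order-by-order solution of the tadpole equations of Ref. [8]. What is new is the exact conversion from Hessian to mass matrix for any pattern of symmetry breaking and any mixing, and the three-loop formula (13) that results.

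The derivation is in sec. 2 and analytic checks are in sec. 3. We turn to the MSSM in sec. 4 and the NMSSM in sec. 5, and conclude in sec. 6.

## 2 Methodology

### 2.1 Setting and result

Consider a renormalisable theory with arbitrary complex couplings. In the gaugeless limit the broken gauge groups become part of a compact global symmetry $\mathcal G$, which commutes with the remaining gauge group. We call the remaining gauge bosons gluons. The real gauge-singlet scalars $\phi_i$ include the CP-even, CP-odd and electrically charged Higgs fields, and have expectation value $\mathbf v$. We assume the following.

- **(A)** Dimensional regularisation and renormalisation are carried out in a way that respects $\mathcal G$.
- **(B)** At tree level all scalars except the Goldstone bosons have positive squared masses. Any massless fermions are kept massless by an unbroken symmetry.
- **(C)** As in Ref. [6], $\mathbf v$ is an input and the tadpole equations are solved for parameters $\theta$ of the scalar potential. The independent tree-level equations form a non-singular linear system for $\theta$.

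We write $\hbar=1/(16\pi^2)$ and $V=\sum_r\hbar^rV_r$ for the effective potential. All statements hold order by order in $\hbar$, and $\tilde O(x)$ means $O(x)$ times a power of $\ln x$. The inverse propagator is $-s+\mathcal M^2(s)$.

Choose real antisymmetric broken generators $T_a$ such that the vectors $e_a=T_a\mathbf v$ are orthonormal. We call the directions orthogonal to all $e_a$ *normal*, and let $P$ project onto them. Define, with no sum on $a,b$,

$$
q^{ab}=P\,T_aT_b\mathbf v,\qquad \Omega^{ab}=\tfrac12\,q^{ab}(q^{ab})^T . \tag{1}
$$

Since $[T_a,T_b]\mathbf v$ is a combination of the $e_c$, we have $q^{ab}=q^{ba}$. Also $\mathbf v\cdot q^{ab}=-\delta^{ab}$.

To regulate the potential, we solve the tadpole equations with a small source:

$$
\nabla V(\mathbf v;\theta)=G\,\mathbf v,\qquad G>0 . \tag{2}
$$

Put $\theta=\sum_r\hbar^r\theta_r$ and $\mathcal D_r=\theta_r\cdot\partial/\partial\theta$, and expand about $\theta_0$:

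$$
\begin{aligned}
\mathcal V_1&=V_1+\mathcal D_1V_0,\\
\mathcal V_2&=V_2+\mathcal D_1V_1+\mathcal D_2V_0,\\
\mathcal V_3&=V_3+\mathcal D_1V_2+(\mathcal D_2+\tfrac12\mathcal D_1^2)V_1+\mathcal D_3V_0 .
\end{aligned} \tag{3}
$$

The conditions $\nabla V_0=G\mathbf v$ and $\nabla\mathcal V_r=0$ fix the $\theta_r$ in turn. The Hessian is $H=\sum_r\hbar^rH_r$, with $H_0=\nabla\nabla V_0$ and $H_r=\nabla\nabla\mathcal V_r$ at fixed $\theta_r$.

Differentiating the identity $\nabla V\cdot T_a\phi=0$ gives $He_a=Ge_a$. The Hessian is therefore block diagonal, and every tree-level Goldstone boson has squared mass $G$. From now on $H$ denotes the normal block.

With $Q$ the renormalisation scale, let

$$
\ell=\ln\frac{G}{Q^2},\qquad \ell_s=\ln\frac{-s-i0}{Q^2}-2 . \tag{4}
$$

We shall prove three statements. First, every $\theta_r$ has a finite limit as $G\to0$. Second, in the true vacuum $\mathcal M^2(s)e_a=\tilde O(s)$, so the Goldstone bosons are massless. Third, on the normal space,

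$$
\boxed{\;H^{-1}=\chi-\hbar\,(K\ell+C)+\tilde O(G),\qquad
[\mathcal M^2(s)]^{-1}=\chi-\hbar\,K\ell_s+\tilde O(s)\;} \tag{5}
$$

with the **same** finite constant matrix $\chi$ in both equations. Here

$$
K=\sum_{a,b}\Omega^{ab}x_ax_b,\qquad
C=\sum_{a,b}\Omega^{ab}x_ax_b\int_0^1\!dt\,\ln\big[tx_a+(1-t)x_b\big]. \tag{6}
$$

The $x_a=1/z_a$ are defined by the exact Goldstone block of the inverse propagator, $-sZ_{ab}+\tilde O(s^2)$, in a basis where $Z_{ab}=z_a\delta_{ab}$.

### 2.2 The hard action

We add a source term $-J\cdot\phi$ to the Euclidean Lagrangian and study the connected Green functions when momenta are of order $\Lambda$ and $J$ is of order $\Lambda^2$. The scale $\Lambda$ is small compared with all non-zero tree-level masses. For now $\theta$ is any series whose leading term is close to the solution at $G=0$.

We use the large-mass expansion theorem [17]. It states that the asymptotic expansion of a dimensionally regularised Euclidean graph is a sum over subgraphs that contain all heavy lines and whose components are one-particle irreducible (1PI) with respect to light lines. The integrand of each subgraph is Taylor expanded in its external momenta and light masses, and its components become vertices of the remaining soft graph. The expansion holds for each coefficient in $\epsilon=(4-d)/2$.

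Define the hard action $S$ as the classical action plus all 1PI graphs and counterterms, with integrands expanded in the external momenta about the tree-level vacuum at $J=0$. Each component in the theorem is a tree of 1PI parts joined by heavy lines. Summing over graphs, the Green functions are thus generated by $S-\int J\cdot\phi$, with heavy propagators expanded in their momenta. The coefficients of $S$ have infrared poles in $\epsilon$, which cancel against ultraviolet poles of the soft graphs.

The action $S$ is $\mathcal G$-invariant. Indeed, the Ward identities of a linear symmetry follow from algebraic identities between integrands and from shifts of loop momenta, and both survive the Taylor expansion. For the same reason the hard gluon self-energy in a constant singlet background is transverse. Since the antighost appears only differentiated, $\phi$ has no mass-like coupling to gluons or ghosts.

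Let $\bar{\mathbf v}$ be a stationary point of the potential in $S$. In this subsection $e_a$, $P$ and $q^{ab}$ refer to $\bar{\mathbf v}$. Write

$$
\phi=g(\pi)(\bar{\mathbf v}+\xi),\qquad
g(\pi)\bar{\mathbf v}=\bar{\mathbf v}+\pi^ae_a+\tfrac12\pi^a\pi^bq^{ab}+O(\pi^3),
$$

with $g(\pi)\in\mathcal G$ and $\xi$ normal, and rotate all other fields by $g(\pi)$ [18]. The Jacobian is one in dimensional regularisation. We also transform the source term, so the Green functions of $\phi$ are unchanged.

By invariance, $\pi$ now appears only through $\omega_\mu=g^{-1}\partial_\mu g$ and $\hat J=g^{-1}J$. We eliminate $\xi$ and the other massive fields by their equations of motion. This step is exact, because a loop made only of expanded heavy propagators is scaleless.

Assign dimension 2 to $J$, and canonical dimensions to $\pi$ and the other massless fields. Then $\omega_\mu$ and $\hat J$ have dimension at least 2. By (B) there is no fermion mass term. Up to constants and total derivatives, the only Lorentz scalars of dimension at most 4 are $\hat J$, $\hat J\hat J$, $\omega_\mu\omega_\mu$, and the Lagrangian $\mathcal L_0$ of the gluons and massless fermions. Hence

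$$
\mathcal L=\tfrac12Z_{ab}\,\partial_\mu\pi^a\partial_\mu\pi^b
-J\cdot\big(\bar{\mathbf v}+\pi^ae_a+\tfrac12\pi^a\pi^bq^{ab}\big)
-\tfrac12J\cdot\chi_dJ+\mathcal L_0+\mathcal L_{\ge5}. \tag{7}
$$

Here $\chi_d$ is the inverse of the normal Hessian of the hard potential. The coefficient of $\hat J$ is exactly $\bar{\mathbf v}$, because $\xi=0$ is stationary. The term $\mathcal L_0$ contains neither $J$ nor $\pi$, and $\mathcal L_{\ge5}$ collects all operators of dimension at least 5.

CP has not been used. In particular, the CP-violating kinetic mixing of a Higgs field with a Goldstone boson becomes the operator $J\,\partial^2\pi$, which belongs to $\mathcal L_{\ge5}$.

### 2.3 The soft graphs

Take a constant normal background source with $-J\cdot q^{ab}=G\delta^{ab}+\tilde O(G^2)$, where $G\sim\Lambda^2$. The Goldstone propagators are then $x_a/(k^2+Gx_a)$, and the $\tilde O(G^2)$ remainder counts as a vertex of higher dimension.

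Up to logarithms, a graph with vertices of dimensions $d_i$ contributes $\Lambda^{\sum(d_i-4)}$ to the connected propagator $D$. It contributes $\Lambda^{2+\sum(d_i-4)}$ to $\langle\phi\rangle-\bar{\mathbf v}$. Only even powers occur, since the integrands are rational in $G$ and in scalar products of momenta.

The only vertex with $d_i<4$ is $J\cdot e_a\pi^a$. It vanishes for the background source, so it can occur only at an external leg. All other vertices are marginal or irrelevant. Either $s$ or $G$ is therefore a sufficient infrared cut-off, and the other may be set to zero. The counting gives

$$
\langle\phi\rangle=\bar{\mathbf v}+\tilde O(\Lambda^2),\qquad
e_a\cdot De_b=\frac{\delta_{ab}}{G-sz_a}+\tilde O(1),\qquad
PDe_a=\tilde O(1). \tag{8}
$$

For two normal legs only the dimension-4 part of (7) contributes at order $\Lambda^0$. This part is Gaussian in $\pi$, so there is just a contact term and one bubble:

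$$
PDP=\chi_d+\hbar\sum_{a,b}\Omega^{ab}x_ax_b\Big[\frac1\epsilon+B(s;Gx_a,Gx_b)+O(\epsilon)\Big]+\tilde O(\Lambda^2), \tag{9}
$$

where

$$
B(s;x,y)=-\int_0^1\!dt\,\ln\frac{tx+(1-t)y-t(1-t)s}{Q^2}. \tag{10}
$$

For $G>0$ the renormalised Green functions are finite as $\epsilon\to0$, and so is each order of their expansion in $\Lambda$. Equation (8) then shows that $\bar{\mathbf v}$ and $Z$ are finite. In (9), the sum of $\chi_d$ and the pole term must have a finite limit, which we call $\chi$. It includes the products of $1/\epsilon$ with the $O(\epsilon)$ parts of $\bar{\mathbf v}$ and $Z$, and it depends on neither $s$ nor $G$.

**The true vacuum.** Set $G=0$, so that $B=-\ell_s$. Invert $D$ in blocks using (8). The Goldstone block of $D^{-1}$ is $-sZ+\tilde O(s^2)$, the off-diagonal block is $\tilde O(s)$, and the normal block is $(PDP)^{-1}+\tilde O(s)$. This identifies $Z$, shows that $\mathcal M^2e_a=\tilde O(s)$, and proves the second equation of (5).

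**The regulated potential.** By the Legendre transform, (2) says that $\langle\phi\rangle=\mathbf v$ in the presence of $J=G\mathbf v$. The full Hessian is then $D^{-1}$ at $s=0$.

Choose $\bar{\mathbf v}(\theta)$ on its orbit so that $\bar{\mathbf v}-\mathbf v$ is normal at $\mathbf v$. Antisymmetry gives $\mathbf v\cdot T\bar{\mathbf v}=0$ for every generator $T$, so $J$ is normal at $\bar{\mathbf v}$. The counting above applies and yields

$$
\bar{\mathbf v}(\theta)=\mathbf v+\tilde O(G).
$$

By (B) and (C), the tree-level Jacobian of $\bar{\mathbf v}(\theta)$ is invertible in the directions allowed by the unbroken symmetry. The coefficients of the expansion are smooth in $\theta$, since the heavy masses do not vanish. Solving order by order gives $\theta_r(G)=\theta_r(0)+\tilde O(G)$, which is the first statement.

It follows that $\chi$, $Z$ and $q^{ab}$ differ by $\tilde O(G)$ from their values in the true vacuum, and that $-J\cdot q^{ab}=G\delta^{ab}+\tilde O(G^2)$, as required. The normal projectors at $\mathbf v$ and $\bar{\mathbf v}$ also differ by $\tilde O(G)$. Since $D=H^{-1}\oplus G^{-1}\mathbb 1$ at $s=0$, exchanging them changes $PDP$ by only $\tilde O(G)+\tilde O(G^2)/G$.

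Finally, (10) gives

$$
B(0;Gx_a,Gx_b)=-\ell-\int_0^1\!dt\,\ln[tx_a+(1-t)x_b].
$$

Inserting this in (9) proves the first equation of (5).

The argument never required the subtractions to be minimal. It is unaffected by finite $\mathcal G$-invariant redefinitions of couplings and rescalings of fields. It therefore applies in the $\overline{\rm DR}'$ scheme, which is related to $\overline{\rm MS}$ in this way [19].

### 2.4 The mass matrix at three loops and beyond

Equation (5) shows that all inverse powers of $G$ cancel in $H_r$. Dropping terms that vanish as $G\to0$ leaves a polynomial $H_r(\ell)$ of degree at most $r$. Dropping also the $\tilde O(s)$ terms, and eliminating $\chi$, we obtain to all orders

$$
\mathcal M^2(s)=\big[H(\ell_s)^{-1}+\hbar C\big]^{-1},\qquad
\partial_\ell H=\hbar\,HKH . \tag{11}
$$

The second equation determines $K$ from the potential. It also fixes the leading part of $C$, as we now show.

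Put $x_a=1+\alpha_a$. Through second order, the integral in (6) is

$$
\tfrac12(\alpha_a+\alpha_b)-\tfrac16(\alpha_a^2+\alpha_a\alpha_b+\alpha_b^2).
$$

Multiply by $x_ax_b$ and subtract $\tfrac12(x_ax_b-1)$. The linear terms cancel, leaving

$$
C=\tfrac12(K-K_0)+\tfrac13\sum_{a,b}\Omega^{ab}\big(\alpha_a^2+\alpha_a\alpha_b+\alpha_b^2\big)+O(\alpha^3),
\qquad K_0=\sum_{a,b}\Omega^{ab}. \tag{12}
$$

The matrix $K_0$ depends only on $\mathbf v$ and the generators. The rest of $C$ is a power series in $Z-1$ that starts at second order, and it enters (11) with one more factor of $\hbar$. Hence **the $L$-loop mass matrix is determined by the potential through $L$ loops and by $Z$ through $L-2$ loops.**

Write $Z=1+\hbar\zeta+\dots$, and let $\zeta_a$ be the eigenvalues of $\zeta$. Since $\hbar C=O(\hbar^2)$, we have $\mathcal M^2=H-\hbar HCH+O(\hbar^4)$. Using (11) and (12), the coefficients in $\mathcal M^2=H_0+\sum_{r\ge1}\hbar^r\mathcal M_r^2$ are

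$$
\boxed{\begin{aligned}
\mathcal M_1^2&=H_1,\\
\mathcal M_2^2&=\big(1-\tfrac12\partial_\ell\big)H_2+\tfrac12\big(H_0K_0H_1+H_1K_0H_0\big),\\
\mathcal M_3^2&=\big(1-\tfrac12\partial_\ell\big)H_3+\tfrac12\big(H_0K_0H_2+H_1K_0H_1+H_2K_0H_0\big)\\
&\qquad-\tfrac13\sum_{a,b}\big(\zeta_a^2+\zeta_a\zeta_b+\zeta_b^2\big)\,H_0\Omega^{ab}H_0 ,
\end{aligned}} \tag{13}
$$

all evaluated at $\ell=\ell_s$. The bare substitution $\ell\to\ell_s$ is thus correct at one loop but generally fails from two loops on.

The only input besides the potential comes from the standard one-loop self-energy [20]. Take real diagonal fermion masses and the interactions $\mathcal L\supset-\frac16\lambda_{ijk}\phi_i\phi_j\phi_k-\frac12(y^{IJk}\psi_I\psi_J\phi_k+{\rm h.c.})$. Summing over all scalars $j,k$ and Weyl fermions $I,J$,

$$
\begin{aligned}
\zeta_{ab}={}&\tfrac12\lambda_{ajk}\lambda_{bjk}B'_{jk}
+{\rm Re}\big[y^{IJa}(y^{IJb})^*\big]\big[B_{IJ}-(m_I^2+m_J^2)B'_{IJ}\big]\\
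&-2\,{\rm Re}\big[y^{IJa}y^{IJb}\big]m_Im_JB'_{IJ}.
\end{aligned} \tag{14}
$$

Here $B$ and $B'=\partial_sB$ are evaluated at $s=0$ with the indicated squared masses. Every term is finite, because a Goldstone boson has no non-derivative cubic coupling to two massless fields.

Equations (3), (13) and (14), with $V_3$ from Refs. [10, 11], specify the three-loop correction completely. It can be added to the momentum-dependent one- and two-loop self-energies [9], expanded in the same tadpole scheme.

## 3 Validation

### 3.1 Comparison with the known Standard Model potential

Linearity of $H^{-1}$ in $\ell$ requires cancellations between diagrams, which can be tested against published results. Let $u=\phi^2$, $V_0=\frac12m^2u+\frac14\lambda u^2$ and $L_t=\ln(m_t^2/Q^2)$. In the gaugeless limit, the two-loop potential in sec. 3 of Ref. [13] reads

$$
V=U(u)+\tfrac34\hbar Y^2\big(L_Y-\tfrac32\big)+\hbar^2Y^2\big(a_2L_Y^2+b_2L_Y+c_2\big)+\tilde O(Y^3).
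$$

Here $U$ is analytic, $Y=2U'(u)$, $L_Y=\ln(Y/Q^2)$, and

$$
a_2=\tfrac94\lambda,\qquad b_2=\tfrac32y_t^2(3L_t-1)-6\lambda .
$$

We solve $G=2V'(u)$ for $u$, using $Y'=\lambda+O(\hbar)$:

$$
u-v^2=\frac{G}{Y'}-3\hbar G(\ell-1)+\hbar^2G\big[(9\lambda-4a_2)\ell^2-(9\lambda+4a_2+4b_2)\ell+{\rm const}\big]+\tilde O(G^2).
$$

As $G\to0$ we have $H^{-1}=(2v^2)^{-1}du/dG$. The $\ell^2$ term cancels, as (5) demands. The single logarithm gives

$$
2v^2K=3-6\hbar\big[\lambda+y_t^2(1-3L_t)\big]. \tag{15}
$$

Independently, (14) gives for the neutral and charged Goldstone bosons

$$
\zeta_0=\lambda-3y_t^2L_t,\qquad \zeta_\pm=\lambda+3y_t^2\big(\tfrac12-L_t\big).
$$

Equation (6) then predicts $2v^2K=3-2\hbar(\zeta_0+2\zeta_\pm)$, which agrees with (15).

### 3.2 Check of the constant terms

The two- and three-loop terms of $C$ can be checked without resumming propagators. Insert the hard self-energy term $\hbar\zeta k^2$ a total of $r$ times into a bubble of one Goldstone species.

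At $G=0$ this multiplies the bubble by $(r+1)(-\hbar\zeta)^r$. At $s=0$ the same factor multiplies

$$
16\pi^2\!\int\!\frac{d^dk}{(2\pi)^d}\frac{k^{2r}}{(k^2+G)^{r+2}}
=\frac1\epsilon-\ell-\sum_{j=2}^{r+1}\frac1j ,
$$

in $\overline{\rm MS}$ normalisation. The sum equals $\frac12$ for $r=1$ and $\frac56$ for $r=2$. These graphs therefore contribute $\Omega^{aa}\big(-\hbar\zeta+\frac52\hbar^2\zeta^2\big)$ to $C$. This matches the expansion of $-\Omega^{aa}z^{-2}\ln z$ in (6) at $z=1+\hbar\zeta$.

### 3.3 Comparison with an exactly soluble case

Take the scalar model of sec. 3.1 with $N$ Goldstone bosons and $N\to\infty$ at fixed $\lambda N$. The gap equation is $G=m^2+\lambda u+\hbar\lambda N G(\ell-1)$. Differentiating it gives $H$ as $G\to0$, while summing the bubble chain gives the self-energy:

$$
H=\frac{2\lambda v^2}{1-\hbar\lambda N\ell},\qquad
\mathcal M^2(s)=\frac{2\lambda v^2}{1-\hbar\lambda N\ell_s}.
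$$

This is (5) at every loop order, with $K=N/(2v^2)$ and $C=0$.

## 4 MSSM

In the gaugeless MSSM the tree-level Higgs potential is quadratic. Equation (2) gives squared mass $G$ to the whole doublet that contains the expectation value. This includes the field $h$ along the unit vector $n=\mathbf v/v$, so (B) fails. The catastrophe is absent at two loops [6] but returns at three. We remove it using the hard action with $h$ among the light fields.

Give weight 2 to $\hbar$ as well as to $s$ and $G$, and give fields their canonical dimensions. The Goldstone bosons have squared mass $G$. The field $h$ has squared mass $G+\bar m^2$ at leading weight, where $\bar m^2=\hbar\,n\cdot H_1n$ is taken to be positive. The Higgs self-interactions start with

$$
c_{ijk}=\hbar\,\partial_i\partial_j\partial_kV_1,\qquad
c_{ijkl}=\hbar\,\partial_i\partial_j\partial_k\partial_lV_1,
$$

whose vertices have weights $w=5$ and $w=6$.

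Every other soft interaction with a Higgs leg also has $w\ge5$. Those joining one Higgs field to two massless fermions or gluons are loop-induced and have $w\ge6$. A 1PI graph with $L$ soft loops has weight $2+2L+\sum(w-4)$ for a self-energy, and one more for a tadpole.

Through weight 6, only one-loop graphs of the light scalars $X,Y\in\{h,\pi^a\}$ survive; closed massless loops on a single vertex are scaleless. Absorbing the poles into the hard part, and writing $A(x)=x[\ln(x/Q^2)-1]$, the soft contributions are

$$
\begin{aligned}
t_i&=\frac\hbar2\sum_Xc_{iXX}A(m_X^2),\\
\Pi_{ij}(s)&=\frac\hbar2\sum_Xc_{ijXX}A(m_X^2)-\frac\hbar2\sum_{X,Y}c_{iXY}c_{jXY}B(s;m_X^2,m_Y^2).
\end{aligned} \tag{16}
$$

The regulated potential contains these terms at $s=0$, expanded in $\hbar$ at fixed $G$. Through order $\hbar^3$ and as $G\to0$, this replaces $A(G+\bar m^2)$ by $\bar m^2\ell$ and $B$ by $-\ell$. The soft terms are then proportional to $\ell$, with no constant. Any term of higher weight and of order at most $\hbar^3$ carries a positive power of $G$ and vanishes.

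The prescription is therefore to **set $\ell=0$ in $\theta_3$ and $H_3$, and to add (16) at $G=0$**, with $t_i$ entering the tadpole equations. The shift in the $hh$ entry is

$$
\frac\hbar2\Big[\Big(c_{hhhh}-\frac{c_{hhh}}v\Big)A(\bar m^2)-c_{hhh}^2B(s;\bar m^2,\bar m^2)+\frac{3\bar m^4}{v^2}\,\ell_s\Big]. \tag{17}
$$

This has the form of the one-loop Standard Model correction (see e.g. Ref. [5]) with loop-induced couplings. For the light Higgs $s=O(\hbar)$. Once the one- and two-loop momentum dependence is included, its gaugeless squared pole mass is thus complete through $\hbar^3$, for arbitrary phases.

The Goldstone mass provides a check. Invariance of $V_1$ gives $c_{haa}=\bar m^2/v$ and $c_{hhaa}=c_{hhh}/v-2\bar m^2/v^2$. Together with $B(0;\bar m^2,0)=-A(\bar m^2)/\bar m^2$, this yields $\Pi_{aa}(0)=t_h/v$. The tadpole shift cancels it exactly.

## 5 CP violation in the NMSSM beyond two loops

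Now consider any model satisfying (A)–(C) in which only doublets and singlets have expectation values, and whose only Goldstone bosons are the three electroweak ones. Let $v\simeq246$ GeV, and let $n$ be the unit vector along the doublet expectation values.

With all doublets written with the same hypercharge, $T_a$ acts on them as $i\sigma_a/v$ and annihilates the singlets. Hence $q^{ab}=-\delta^{ab}n/v$, whatever the phases. There are two wave-function factors, and their ratio $\rho=z_\pm/z_0$ is the gaugeless $\rho$ parameter [21]. Equation (6) becomes

$$
K=\frac{3W}{2v^2}\,nn^T,\qquad
C=\frac{x_0^2\ln x_0+2x_\pm^2\ln x_\pm}{2v^2}\,nn^T,\qquad
W=\frac{x_0^2+2x_\pm^2}{3}.
$$

Substituting $x_0=\rho x_\pm$ and $x_\pm^2=3W/(\rho^2+2)$ gives $C=K\big[\frac12\ln W+f(\rho)\big]$, where

$$
f(\rho)=\frac{\rho^2\ln\rho}{\rho^2+2}-\frac12\ln\frac{\rho^2+2}{3}
=\frac29(\rho-1)^2+O\big((\rho-1)^3\big). \tag{18}
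$$

Since $C$ is proportional to $K$, it can be absorbed into the logarithm. To all orders,

$$
\boxed{\;\mathcal M^2(s)=H(\ell_*),\qquad
\ell_*=\ln\frac{-s-i0}{Q^2}-2-\frac12\ln W-f(\rho)\;} \tag{19}
$$

where $W$ is read from the potential as

$$
W=-\frac{2v^2}{3\hbar}\,\partial_\ell\big(n\cdot H^{-1}n\big).
$$

At three loops, the only further input is the one-loop $\Delta\rho=\rho-1$. It contributes $-\hbar\,\Delta\rho^2(H_0n)(H_0n)^T/(3v^2)$. For $\Delta\rho\simeq10^{-2}$ and $n\cdot H_0n\le(125\text{ GeV})^2$, the $hh$ entry of this term is below $10^{-3}\text{ GeV}^2$ in magnitude. In practice the potential alone determines the three-loop result.

Because $K$ has no charged component, the charged Higgs block of $H$ is finite as $G\to0$ **at every loop order**. It equals the zero-momentum charged mass matrix without any correction.

For the neutral block, put $k=3W/(2v^2)$ and $b=\chi^{-1}n$. Inverting (5) gives

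$$
\mathcal M^2(s)=\chi^{-1}+\frac{\hbar k\ell_s\;bb^T}{1-\hbar k\ell_s\,(n\cdot b)},\qquad
\mathcal M^2(s)\,n=\frac{b}{1-\hbar k\ell_s\,(n\cdot b)}. \tag{20}
$$

All Goldstone logarithms lie in one matrix of rank one. The mixing of $h$ with every other scalar, CP-even or CP-odd, is rescaled by the same factor as the $hh$ entry. The ratios $\mathcal M^2_{hi}/\mathcal M^2_{hh}$ are therefore free of infrared logarithms to all orders.

For the scale-invariant NMSSM we take the superpotential $\lambda SH_u\cdot H_d+\frac13\kappa S^3$ and the soft term $T_\lambda SH_u\cdot H_d$, with $H_u\cdot H_d=H_u^+H_d^--H_u^0H_d^0$. As in Ref. [6], $H_u$ and $S$ carry phases $\eta$ and $\eta_S$, and the neutral fields are expanded as $(v_i+\phi_i+i\sigma_i)/\sqrt2$. Define

$$
\mathcal K=\lambda\kappa^*e^{i(\eta-2\eta_S)},\qquad
\mathcal T=T_\lambda e^{i(\eta+\eta_S)}/\sqrt2 .
$$

The $\sigma_u$ tadpole equation gives ${\rm Im}\,\mathcal T=-\frac12v_S\,{\rm Im}\,\mathcal K$. The non-zero components of the tree-level vector $b_0=H_0n$ are then

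$$
\begin{aligned}
b_{0,\phi_d}&=|\lambda|^2v^2c_\beta s_\beta^2,\qquad
b_{0,\phi_u}=|\lambda|^2v^2s_\beta c_\beta^2,\\
b_{0,\phi_S}&=v\big[|\lambda|^2v_S-s_{2\beta}\,{\rm Re}(v_S\mathcal K+\mathcal T)\big],\qquad
b_{0,\sigma_S}=-\tfrac32\,v\,v_S\,s_{2\beta}\,{\rm Im}\,\mathcal K .
\end{aligned} \tag{21}
$$

Thus $n\cdot b_0=\frac12|\lambda|^2v^2s_{2\beta}^2$. By (20), the highest logarithm at $L$ loops in the CP-violating $h$–$\sigma_S$ entry is

$$
-\tfrac32\,v\,v_S\,s_{2\beta}\,{\rm Im}\,\mathcal K\;\Big(\tfrac34\hbar|\lambda|^2s_{2\beta}^2\,\ell_s\Big)^L .
$$

More generally, (20) fixes the $\ell_s^3$ and $\ell_s^2$ terms of $\mathcal M_3^2$ from one-loop quantities. These provide tests for an implementation of (13).

## 6 Conclusion

We have derived an all-orders relation between the Hessian of the effective potential and the infrared-safe scalar mass matrix, for general gaugeless theories with arbitrary CP phases satisfying (A)–(C). Combined with Martin's potential, it takes the generic calculations of Refs. [6, 8] from two loops to three, with finite tadpole equations and exactly massless Goldstone bosons. For doublet–singlet models it reduces to the substitution (19), and it shows that the charged Higgs mass matrix needs no infrared correction at any order. The MSSM is covered through three loops by (16).

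The approximations are the same as in Ref. [8]. Three-loop terms involving the electroweak gauge couplings are omitted, as are terms that vanish as $s\to0$. Outside the light-Higgs counting of sec. 4, we have not bounded the latter at the physical pole. We have also not evaluated the three-loop correction numerically; this requires differentiating the published potential, but no new loop integrals.
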